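\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\slim}{lim^{\ast}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\cS}{\mathcal S}

\title[Thermodynamic limit for non-Hermitian spin systems]{Thermodynamic limit of the ground state energy for translation invariant non-Hermitian spin systems}
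\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a quantum spin system on a discrete torus whose Hamiltonian is the sum of the translates of an arbitrary complex matrix of finite range. We prove that the convex hull of the spectrum, divided by the volume, has a limit when the sides of the torus tend to infinity one after another, along sufficiently divisible lengths outside a set of density zero. In particular the ground state energy per site and the spectral radius per site have thermodynamic limits. No integrability, positivity, smallness or disorder is assumed. For almost every nearest neighbor chain the convergence holds along all even lengths, and for almost every chain with diagonal couplings it holds along all lengths. We also show that divisibility is necessary in general, and that the limit is neither a continuous nor a computable function of the interaction.
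\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a matrix acting on $\C^q\otimes\C^q$ and let $H_L=\sum_{x\in\Z/L\Z}h_{x,x+1}$ be the Hamiltonian that it generates on a ring of $L$ spins. If $h$ is Hermitian, the smallest eigenvalue of $H_L/L$ converges, with an error of order $1/L$. The reason is that deleting a bond moves each eigenvalue by at most $\|h\|$, so a long ring can be compared with a union of short ones. Arguments of this type work in every dimension and are the starting point of rigorous statistical mechanics; see \cite{Ruelle}, or \cite[Lemma 3.2]{AI} for a quantitative version.

Many models have this form with a non-Hermitian $h$. Examples are the Ising chain in an imaginary field \cite{vG}, Baxter's $\Z_q$ chain \cite{Baxter}, interacting versions of the Hatano--Nelson model \cite{HN}, and the generators of classical and quantum Markov dynamics; see the surveys \cite{AGU,RB}. The ground state energy is then the smallest real part of an eigenvalue, and it is common practice to divide it by $L$ and extrapolate. However, the argument above does not apply. There is no variational principle, and one bond can move an eigenvalue by an amount proportional to the volume. For $h=\sigma^+\otimes\sigma^-$, a ring of even length has an eigenvalue larger than $L/6$, while the chain obtained by deleting one bond is nilpotent. For Baxter's chain, Alcaraz and Batchelor \cite{AB} found numerically that the ground state energy per site on a ring differs from the exactly known value for free ends; see also \cite{FC}.

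For one-particle Hamiltonians, the limiting spectrum is described by the theory of Toeplitz matrices \cite{SS,KSB}. For many-body Hamiltonians, limits have been found in special situations, for example by free fermions \cite{Baxter} or by the Bethe ansatz \cite{GS}. To our knowledge no existence theorem has been available for a general interaction, even for a nearest neighbor chain with $q=2$.

In this paper we prove such a theorem for periodic boundary conditions. It covers every finite range interaction, and it gives the limit of the whole convex hull of the spectrum.

\subsection{The model and the main results}

Fix $d\ge1$, $q\ge2$ and a linear operator $h$ on the $2^d$ spins of the cube $\{0,1\}^d$, each spin having state space $\C^q$. For $\bL=(L_1,\dots,L_d)$ we consider the torus $\prod_i\Z/L_i\Z$, which has $N=L_1\cdots L_d$ sites. All side lengths in this paper are at least $3$. We define
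\begin{equation}\label{model}
H_\bL=\sum_x h_x,\qquad K_\bL=\frac1N\conv\spec H_\bL\subset\C,
\end{equation}
where $h_x$ is the copy of $h$ acting on $x+\{0,1\}^d$. We fix a decomposition of $h$ into product operators and use it to measure the size of $h$:
\begin{equation}\label{defJ}
h=\sum_\alpha\bigotimes_{y\in\{0,1\}^d}a_{\alpha,y},\qquad J=\sum_\alpha\prod_y\|a_{\alpha,y}\|.
\end{equation}
Then $\|H_\bL\|\le JN$, so $K_\bL\subset J\mathbb D$, where $\mathbb D$ is the closed unit disk. Convergence of compact sets always refers to the Hausdorff metric.

The sequence $K_\bL$ can depend strongly on the arithmetic of the side lengths, as Theorem \ref{examples} will show, and the notion of limit has to allow for this. We call a set of positive integers \emph{admissible} if, for some $p\ge1$, it contains all multiples of $p$ outside a set of density zero. We write
\[
\slim_{L}x_L=x
\]
if $\{L:x_L\in U\}$ is admissible for every neighborhood $U$ of $x$. Admissible sets are infinite, a finite intersection of them is admissible, and cofinite sets are admissible. Hence $\slim$ is unique, obeys the usual rules for limits, and agrees with the ordinary limit when the latter exists.

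\begin{theorem}\label{main}
For every $d$, $q$ and $h$ there is a compact convex set $K=K(h)\subset\C$ with the following properties.
\begin{enumerate}
\item We have $\slim_{L_1}\cdots\slim_{L_d}K_\bL=K$. All the inner limits exist, and every order of the $d$ limits gives the same set.
\item For every torus,
\begin{equation}\label{outer}
K_\bL\subset K+4J\Big(\frac1{L_1}+\dots+\frac1{L_d}\Big)\mathbb D.
\end{equation}
\item For every $\beta\in\C$ the pressure $P(\beta)=\slim_{L_1}\cdots\slim_{L_d}\frac1N\log|\tr e^{\beta H_\bL}|$ exists in $[-\infty,\infty)$, and
\[
\max_{z\in K}\Re(\beta z)=\limsup_{t\to+\infty}\frac{P(t\beta)}t=\sup_{t>0}\frac{P(t\beta)-\log q}t.
\]
\end{enumerate}
\end{theorem}

For a chain, write $E_0(L)=\min\Re\spec H_L$ and $e_0=\min\Re K$. The theorem says that $E_0(L)\ge Le_0-4J$ for every $L$, and that for each $\epsilon>0$ there is a $p$ such that $E_0(L)\le L(e_0+\epsilon)$ for almost all multiples $L$ of $p$. Part (3) says that the zero temperature limit may be exchanged with the infinite volume limit.

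For typical interactions the arithmetic restriction essentially disappears. Let $d=1$, fix an orthonormal basis of $\C^q$, and let $\bar a$ be the entrywise complex conjugate of a matrix $a$. As in \cite{FILS}, up to an overall sign, we call an interaction \emph{reflection positive} if it has the form
\begin{equation}\label{RP}
\sum_\alpha a_\alpha\otimes\bar a_\alpha+b\otimes1+1\otimes\bar b.
\end{equation}
We call it \emph{strongly reflection positive} if, in addition, the $a_\alpha$ are diagonal and $b$ is real with nonnegative off-diagonal entries. The next theorem concerns \emph{complex} linear combinations of such interactions, which need not have any positivity.

\begin{theorem}\label{generic}
Let $d=1$. Let $E$ be a complex linear space of interactions that is spanned by reflection positive ones, and let $F\subset E$ be a real linear subspace with $F+iF=E$. Then for Lebesgue almost every $h\in F$ the ordinary limits
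\[
\lim_{L\to\infty,\ L\text{ even}}K_L=K,\qquad \lim_{L\to\infty,\ L\text{ odd}}K_L=K'\subset K
\]
exist. If $E$ is spanned by strongly reflection positive interactions, then $\lim_{L\to\infty}K_L=K$ for almost every $h\in F$.
\end{theorem}

By polarization, the matrices $a\otimes\bar a$ span all interactions. So the first statement applies to almost every complex $h$ and to almost every real $h$. In the same way, the second applies to almost every $h=D+b\otimes1+1\otimes b$ with $D$ diagonal and $b$ arbitrary.

Our last result shows that three familiar features of the Hermitian case are lost.

\begin{theorem}\label{examples}
Let $d=1$ and allow $q$ to vary.
\begin{enumerate}
\item For every $p\ge2$ there is an $h$ such that $K_L=\{0\}$ whenever $p\nmid L$, but $K\ne\{0\}$.
\item No algorithm takes as input $q$ and a matrix $h$ with entries in $\{0,1\}$ and returns $\max\Re K(h)$ with an error of at most $1/12$.
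\item There are $h,h'$ such that $K(h)=\{0\}$ and $\max\Re K(h+\epsilon h')>1/6$ for all $\epsilon>0$.
\end{enumerate}
\end{theorem}

Thus $\slim$ cannot be replaced by $\lim$ in Theorem \ref{main}, and the theorem has no effective version.

\begin{remark}(Finite range and open systems)
A translation invariant interaction of finite range takes the form \eqref{model} once the spins are grouped into cubes of a large enough side $R$. Multiplication by $R$ maps admissible sets to admissible sets. So Theorem \ref{main} applies to every such interaction, on tori whose sides are multiples of $R$ and with a different constant in \eqref{outer}. It also applies to translation invariant Lindblad generators, which act on a tensor product of the $q^2$-dimensional spaces $M_q(\C)$.
\end{remark}

\begin{remark}(Two standard models)
The Ising chain $\sum_x(u\sigma^z_x\sigma^z_{x+1}+v\sigma^x_x+iw\sigma^z_x)$ falls under the second statement of Theorem \ref{generic}. Hence $K_L$ converges for almost every $(u,v,w)\in\R^3$. Baxter's chain is $-\sum_x(X_x+\lambda Z_x^*Z_{x+1})$, where $X$ and $Z$ are the shift and clock matrices. For $\lambda\ge0$ it is generated by an $h$ with $-h$ strongly reflection positive. We may take $E=F=\C h$, and since $K_L(ch)=cK_L(h)$, we find that $K_L$ converges for every $\lambda\ge0$.
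\end{remark}

\begin{remark}(What is not proved)
Our results concern the convex hull of the spectrum and say nothing about the distribution of the eigenvalues inside it. We do not treat free boundary conditions. For $d\ge2$ the limit is an iterated one, and for cubes we obtain only the inclusion \eqref{outer}. We do not know whether the exceptional set of density zero is really needed, nor whether $K'=K$ for almost every $h$ in the first statement of Theorem \ref{generic}.
\end{remark}

Several tools below come from earlier work. The transfer operator in the space direction is a continuous time version of Suzuki's quantum transfer matrix \cite{Suzuki}, and we build it from the Poisson expansion used by Aizenman and Nachtergaele \cite{AN}. Reading a partition function in two directions is a known way to bound the entropy of lattice models with nonnegative weights \cite{CW,Friedland}, where it is combined with positivity or symmetry of the transfer matrix. Eigenvalues with a constant ratio of modulus one are the degenerate case in the theorem of Beraha, Kahane and Weiss \cite{BKW}, and they are the main obstacle in Theorem \ref{generic} as well. Periodic tilings were used in \cite{Scarpa} to prove undecidability results for tensor networks. That a vanishing perturbation need not commute with the thermodynamic limit is well known for boundary perturbations, see for instance \cite{NKL}. Theorem \ref{examples}(3) shows the same effect for a translation invariant perturbation of a ring.

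\subsection{Outline of the proof}

Take $d=1$ and $t>0$, and let $s_L=\max\Re K_L$. We compute the partition function in two ways:
\begin{equation}\label{twoways}
\tr e^{tH_L}=\sum_{\lambda\in\spec H_L}e^{t\lambda}=\sum_j\Lambda_j(t)^L.
\end{equation}
Here the $\Lambda_j(t)$ are the eigenvalues of a transfer operator which does not depend on $L$ and has Hilbert--Schmidt norm at most $qe^{tJ}$. Let $r(t)$ be its spectral radius. Neither operator is normal, but a trace sees only the eigenvalues, so
\begin{equation}\label{twobounds}
|\tr e^{tH_L}|\le q^Le^{tLs_L},\qquad |\tr e^{tH_L}|\le q^2e^{2tJ}r(t)^{L-2}.
\end{equation}
The loss in the first bound does not grow with $t$, and the loss in the second does not grow with $L$.

We start from a short ring of length $\ell$ and choose a very large $t$ for which the leading terms of the first sum in \eqref{twoways} do not cancel. The second bound in \eqref{twobounds} then gives $\log r(t)\ge t(s_\ell-O(1/\ell))$. Next we fix this $t$ and choose a much larger $L$ for which the leading terms of the second sum do not cancel. The first bound in \eqref{twobounds} gives
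\[
s_L\ge s_\ell-O(1/\ell).
\]
This comparison between a long ring and a short one takes the place of subadditivity, and it is obtained without deleting any bond. Admissible sets appear because we must avoid cancellation.

\medskip
\noindent\textbf{How the arguments depend on each other.}
Section \ref{sec2} proves Theorem \ref{main}, assuming the existence of the transfer operator, Proposition \ref{transfer}. That proposition is proved in Section \ref{sec3}, where Lemma \ref{realspec} also shows that the transfer operator has real eigenvalues at reflection positive interactions. In Section \ref{sec4} we continue this information to complex interactions in Lemma \ref{ratio}. Combined with the small value estimate of Lemma \ref{small}, it excludes cancellation for almost every interaction, which yields Theorem \ref{generic}. Section \ref{sec5} proves Theorem \ref{examples} and uses only Theorem \ref{main}.

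\section{Proof of the thermodynamic limit: the main steps}\label{sec2}

We first collect two facts about power sums. We then write the partition function as a power sum in each of the $d+1$ directions of space and time, and finally we exchange the limits.

\subsection{Power sums}

Let $(\Lambda_j)$ be a finite or infinite family of nonzero complex numbers with $\sum_j|\Lambda_j|^2<\infty$. Repetitions are allowed. Put $r=\max_j|\Lambda_j|$, with $r=0$ for the empty family, and $S_L=\sum_j\Lambda_j^L$ for $L\ge3$.

\begin{lemma}\label{powersum}
We have $|S_L|\le r^{L-2}\sum_j|\Lambda_j|^2$ for all $L\ge3$, and $\slim_L|S_L|^{1/L}=r$.
\end{lemma}

\begin{proof}
The inequality is immediate and gives $\limsup_L|S_L|^{1/L}\le r$. For the lower bound we may assume $r>0$. Let $r\omega_1,\dots,r\omega_k$ be the terms of modulus $r$. For some $\theta<1$,
\[
r^{-L}S_L=c_L+O(\theta^L),\qquad c_L=\omega_1^L+\dots+\omega_k^L.
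\]
Let $\Gamma$ be the closed subgroup of the $k$-dimensional torus generated by $\omega=(\omega_1,\dots,\omega_k)$. Let $\Gamma^\circ$ be its identity component and let $p=[\Gamma:\Gamma^\circ]$. The closed group generated by $\omega^p$ lies in $\Gamma^\circ$ and has finite index in $\Gamma$, so it equals $\Gamma^\circ$. By Weyl's theorem, $(\omega^{pn})_{n\ge1}$ is equidistributed in $\Gamma^\circ$.

The function $z_1+\dots+z_k$ is real analytic on the connected group $\Gamma^\circ$ and equals $k$ at the identity. Its zero set therefore has Haar measure zero. Hence the upper density of $\{n:|c_{pn}|\le\delta\}$ tends to $0$ as $\delta\to0$, and $\{n:|c_{pn}|\le1/n\}$ has density zero. Along the remaining multiples of $p$ we have $|S_L|^{1/L}\to r$.
\end{proof}

\begin{fact}\label{unique}
The sums $S_L$, $L\ge3$, determine the family $(\Lambda_j)$ with its multiplicities.
\end{fact}

\begin{proof}
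The series $\sum_{L\ge3}S_Lx^L=\sum_j(\Lambda_jx)^3/(1-\Lambda_jx)$ extends to a meromorphic function on $\C$. A value $\Lambda$ of multiplicity $m$ gives a pole at $1/\Lambda$ with residue $-m/\Lambda$, and there are no other poles.
\end{proof}

\subsection{Reading the partition function in every direction}

Let $\mathcal H$ be a Hilbert space of dimension $Q<\infty$. For an operator $g$ on $\mathcal H\otimes\mathcal H$ we put
\[
Z_L(g)=\tr\exp\Big(\sum_{x\in\Z/L\Z}g_{x,x+1}\Big).
\]

\begin{proposition}\label{transfer}
There is an entire function $g\mapsto T(g)$, with values in the Hilbert--Schmidt operators on a fixed Hilbert space, with the following properties. Let $\cS(g)$ be the family of nonzero eigenvalues of $T(g)$, counted with algebraic multiplicity. Then
\begin{equation}\label{traceformula}
Z_L(g)=\sum_{\Lambda\in\cS(g)}\Lambda^L\qquad(L\ge3),
\end{equation}
and for every finite decomposition $g=\sum_\alpha A_\alpha\otimes B_\alpha$,
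\begin{equation}\label{HS}
\sum_{\Lambda\in\cS(g)}|\Lambda|^2\le Q^2\exp\Big(2\sum_\alpha\|A_\alpha\|\,\|B_\alpha\|\Big).
\end{equation}
\end{proposition}

The proof is given in Section \ref{sec3}. We now return to \eqref{model} and regard time as one more direction, with an integer length $L_0\ge3$.

\begin{corollary}\label{alldirections}
Let $\beta\in\C$ and $M=|\beta|J+\log q$. Fix $i\in\{0,\dots,d\}$ and the lengths $L_j$ for $j\ne i$, and let $V$ be the product of these $d$ lengths. Then there is a family $(\Lambda_k)$ such that
\[
\tr e^{L_0\beta H_\bL}=\sum_k\Lambda_k^{L_i}\quad\text{for all }L_i\ge3,\qquad\sum_k|\Lambda_k|^2\le e^{2MV}.
\]
\end{corollary}

\begin{proof}
For $i=0$ we have $V=N$. We take the $q^N$ eigenvalues of $e^{\beta H_\bL}$, each of which has modulus at most $e^{|\beta|JN}$.

For $i\ge1$ we cut the torus into the $L_i$ layers on which $x_i$ is constant. Each layer has $n=V/L_0$ sites, and we treat it as one spin of dimension $Q=q^n$. Every term $h_x$ acts on two consecutive layers. Thus $L_0\beta H_\bL$ is a sum of translates of a two-layer operator $g$ which does not depend on $L_i$. By \eqref{defJ}, $g$ has a decomposition with $\sum\|A_\alpha\|\|B_\alpha\|=L_0|\beta|Jn$. The right side of \eqref{HS} is then $q^{2n}e^{2|\beta|JV}\le e^{2MV}$.
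\end{proof}

\subsection{Exchanging the limits}

The next lemma says that limits which are also infima commute.

\begin{lemma}\label{exchange}
Let $\Phi(L_0,\dots,L_d)$ take values in $[0,\infty]$. Suppose that $\slim_{L_i}\Phi=\inf_{L_i}\Phi$ for every $i$ and all values of the other variables. For $I\subset\{0,\dots,d\}$ let $\Phi_I$ be the infimum of $\Phi$ over the variables $L_i$, $i\in I$. Then
\[
\slim_{L_j}\Phi_I=\Phi_{I\cup\{j\}}\qquad\text{for every }j\notin I.
\]
\end{lemma}

\begin{proof}
Fix the variables outside $I\cup\{j\}$. We always have $\Phi_I\ge\Phi_{I\cup\{j\}}$. If $c>\Phi_{I\cup\{j\}}$, choose values of $L_i$, $i\in I$, for which $\inf_{L_j}\Phi<c$. By the hypothesis, $\Phi_I\le\Phi<c$ for an admissible set of $L_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\beta\in\C$, let $M=|\beta|J+\log q$, and define
\[
f=\frac{\log|\tr e^{L_0\beta H_\bL}|}{L_0N}\in[-\infty,M],\qquad\Phi=(M-f)\prod_{i=0}^d\Big(1-\frac2{L_i}\Big)^{-1}.
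\]

\textbf{Step 1: the iterated limits of $f$.} Fix all lengths except $L_i$. Let $r$ be the largest modulus in the family given by Corollary \ref{alldirections}, and put $f_\infty=V^{-1}\log r$. Lemma \ref{powersum} gives
\[
\slim_{L_i}f=f_\infty,\qquad f\le\Big(1-\frac2{L_i}\Big)f_\infty+\frac{2M}{L_i}.
\]
The inequality can be rewritten as $(M-f)/(1-2/L_i)\ge M-f_\infty$, and it becomes an equality in the limit. So $\Phi$ satisfies the hypothesis of Lemma \ref{exchange}. It follows by induction on $|I|$ that the iterated limit of $f$ over the variables in any set $I$, in any order, exists and equals
\begin{equation}\label{iterated}
M-\Phi_I\prod_{i\notin I}\Big(1-\frac2{L_i}\Big).
\end{equation}
In particular, all the iterated limits over the $d+1$ variables are equal to $s(\beta):=M-\inf\Phi$.

\textbf{Step 2: convergence of the hulls.} Let $s_\bL(\beta)=\max_{z\in K_\bL}\Re(\beta z)$. Up to complex conjugation of the argument, this is the support function of $K_\bL$. The case $i=0$ of Step 1 gives $\slim_{L_0}f=s_\bL(\beta)$. Therefore the iterated limits of $s_\bL(\beta)$ over $L_1,\dots,L_d$ exist in every order and equal $s(\beta)$.

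Each $s_\bL$ is convex, positively homogeneous and $J$-Lipschitz in $\beta$, and these properties pass to limits. So at each stage the limit is again the support function of a compact convex subset of $J\mathbb D$. We let $K$ be the set corresponding to $s$. Since a finite intersection of admissible sets is admissible, a finite net shows that each convergence is uniform on $|\beta|=1$. The Hausdorff distance between two compact convex sets is the uniform distance between their support functions on the unit circle. This proves (1).

\textbf{Step 3: the outer bound.} By \eqref{iterated} with $I=\{0\}$ and the inequality $\Phi_{\{0\}}\ge\inf\Phi$,
\[
M-s_\bL(\beta)\ge(M-s(\beta))\prod_{i=1}^d\Big(1-\frac2{L_i}\Big)\ge(M-s(\beta))\Big(1-\sum_{i=1}^d\frac2{L_i}\Big).
\]
Since $|s(\beta)|\le|\beta|J$, this yields
\[
s_\bL(\beta)\le s(\beta)+(4|\beta|J+2\log q)\sum_{i=1}^d\frac1{L_i}.
\]
We replace $\beta$ by $t\beta$, divide by $t$ and let $t\to\infty$. The term with $\log q$ disappears, and what remains is \eqref{outer}.

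\textbf{Step 4: the pressure.} Take the spatial limits first in \eqref{iterated}. This shows that $P(L_0\beta)$ exists, and since $\beta$ is arbitrary, $P$ is defined on all of $\C$. Taking the limit in $L_0$ last gives $\slim_{L_0}P(L_0\beta)/L_0=s(\beta)$. On the other hand $|\tr e^{t\beta H_\bL}|\le q^Ne^{tNs_\bL(\beta)}$, so $P(t\beta)\le ts(\beta)+\log q$ for all $t>0$. These two statements give (3).
\end{proof}

\section{The transfer operator in the space direction}\label{sec3}

In this section we prove Proposition \ref{transfer} and locate $\cS(g)$ when $g$ is reflection positive. We use the following standard facts about an integral operator $T$ with a square integrable kernel \cite{Simon}. Its eigenvalues satisfy $\sum|\Lambda|^2\le\|T\|_{\rm HS}^2$. For $L\ge2$, the trace of $T^L$ is equal both to $\sum\Lambda^L$ and to the cyclic integral of $L$ copies of the kernel.

\subsection{Construction of the operator}

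\begin{proof}[Proof of Proposition \ref{transfer}]
\textbf{Step 1: an integral formula.} Suppose that $g=\sum_{\alpha=1}^mu_\alpha A_\alpha\otimes B_\alpha$, with $u_\alpha\in\C$ and $\|A_\alpha\|,\|B_\alpha\|\le1$. Let $\Delta_k=\{0<t_1<\dots<t_k<1\}$ and
\[
\Omega=\bigsqcup_{k\ge0}\Delta_k\times\{1,\dots,m\}^k.
\]
We give $\Omega$ the measure $\nu$ which is the product of Lebesgue measure and counting measure on each piece. A point $\gamma\in\Omega$ is a finite set of events $(t,\alpha)$. We write $u^\gamma=\prod_{(t,\alpha)\in\gamma}u_\alpha$, so that
\begin{equation}\label{mass}
\int|u^\gamma|\,d\nu(\gamma)=\exp\sum_\alpha|u_\alpha|.
\end{equation}
Given $\gamma,\gamma'\in\Omega$, place $B_\alpha$ at time $t$ for each $(t,\alpha)\in\gamma$, and place $A_\alpha$ at time $t$ for each $(t,\alpha)\in\gamma'$. For almost every pair all these times are distinct. Let $\kappa(\gamma,\gamma')$ be the trace of the product of these operators, written from left to right in order of increasing time. Then $|\kappa|\le Q$.

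Let $G=\sum_xg_{x,x+1}$. Since $\Delta_k$ has volume $1/k!$,
\[
\frac{G^k}{k!}=\int_{\Delta_k}\sum_{x_1,\dots,x_k}\ \sum_{\alpha_1,\dots,\alpha_k}\ \prod_{j=1}^ku_{\alpha_j}(A_{\alpha_j})_{x_j}(B_{\alpha_j})_{x_j+1}\,dt.
\]
Let $\gamma_x$ be the set of events $(t_j,\alpha_j)$ with $x_j=x$. After summation over $k$, this identifies the domain of integration with $(\Omega^L,\nu^{\otimes L})$, up to a null set. The ordered product is a tensor product over the sites. Site $x$ receives the operators $B_\alpha$ from $\gamma_{x-1}$ and the operators $A_\alpha$ from $\gamma_x$. Taking the trace, we obtain the absolutely convergent integral
\begin{equation}\label{cyclic}
Z_L(g)=\int_{\Omega^L}\prod_{x\in\Z/L\Z}\kappa(\gamma_{x-1},\gamma_x)\,u^{\gamma_x}\,d\nu(\gamma_x).
\end{equation}

\textbf{Step 2: definition of $T(g)$.} Let $(A_\alpha,B_\alpha)$ run over all pairs of matrix units, so that the $u_\alpha$ are the entries of $g$. Let $T(g)$ be the operator on $L^2(\nu)$ with kernel $\kappa(\gamma,\gamma')u^{\gamma'}$. The part of this kernel on which $\gamma'$ has $k$ events is a homogeneous polynomial of degree $k$ in $u$. Its squared $L^2$ norm is at most $Q^2e^m(\sum|u_\alpha|^2)^k/k!$. Hence $T$ is entire with values in the Hilbert--Schmidt class, and \eqref{cyclic} is \eqref{traceformula}.

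\textbf{Step 3: the bound.} Take any decomposition of $g$ and discard its zero terms. Normalize the factors to have norm one, so that the coefficient $u_\alpha>0$ is the product of the original norms. Consider the operator $\widetilde T$ with kernel
\begin{equation}\label{symmetric}
\sqrt{u^\gamma}\,\kappa(\gamma,\gamma')\sqrt{u^{\gamma'}}.
\end{equation}
By \eqref{mass}, $\|\widetilde T\|_{\rm HS}\le Q\exp\sum u_\alpha$. By \eqref{cyclic}, $\tr\widetilde T^L=Z_L(g)$ for all $L\ge3$. Fact \ref{unique} shows that the nonzero eigenvalues of $\widetilde T$ form the family $\cS(g)$, and \eqref{HS} follows.
\end{proof}

\subsection{Reflection positive interactions}

Adding $c$ times the identity to $g$ multiplies $Z_L(g)$ by $e^{cL}$. By Fact \ref{unique},
\begin{equation}\label{shift}
\cS(g+c)=e^c\cS(g).
\end{equation}

\begin{lemma}\label{realspec}
If $g$ is reflection positive then $\cS(g)\subset\R$. If $g$ is strongly reflection positive then $\cS(g)\subset(0,\infty)$.
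\end{lemma}

\begin{proof}
Let $g$ be given by \eqref{RP}, and suppose first that $b=0$. In Step 3 above we then have $B_\alpha=\bar A_\alpha$. Entrywise conjugation preserves the order of a product, so $\overline{\kappa(\gamma',\gamma)}=\kappa(\gamma,\gamma')$. The kernel \eqref{symmetric} is therefore Hermitian, and $\cS(g)\subset\R$. For general $b$ and $\delta>0$ put
\[
g_\delta=\sum_\alpha a_\alpha\otimes\bar a_\alpha+(\delta^{-1}+\delta b)\otimes(\delta^{-1}+\delta\bar b)-\delta^{-2}=g+\delta^2b\otimes\bar b.
\]
By the first case and \eqref{shift}, $\cS(g_\delta)\subset\R$. As $\delta\to0$, the compact operators $T(g_\delta)$ converge in norm to $T(g)$. Every nonzero eigenvalue of $T(g)$ is thus a limit of eigenvalues of $T(g_\delta)$, and so it is real.

Now let $g$ be strongly reflection positive. By \eqref{shift} we may add a real constant to $b$ and assume that all its entries are nonnegative. Write $a_\alpha(1),\dots,a_\alpha(q)$ for the diagonal entries of $a_\alpha$. A \emph{path} $\xi$ consists of times $(t_1,\dots,t_k)\in\Delta_k$ and states $\xi_0,\dots,\xi_k\in\{1,\dots,q\}$ with $\xi_k=\xi_0$. We set $\xi(t)=\xi_j$ for $t_j<t<t_{j+1}$, where $t_0=0$ and $t_{k+1}=1$. Let $\mu$ be the measure on paths with density $\prod_{j=1}^k2b(\xi_{j-1},\xi_j)$. It is positive and has finite mass $\tr e^{2b}$.

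The operator $\sum_xg_{x,x+1}$ is the sum of a diagonal matrix and $2\sum_xb_x$. We expand its exponential in the Dyson series with respect to the second part and sort the events by site, as in Step 1. This gives
\[
Z_L(g)=\int\prod_{x\in\Z/L\Z}\mathsf k(\xi^x,\xi^{x+1})\,d\mu(\xi^x),\qquad
\mathsf k(\xi,\xi')=\exp\sum_\alpha\int_0^1a_\alpha(\xi(t))\overline{a_\alpha(\xi'(t))}\,dt.
\]
The kernel $\mathsf k$ is the exponential of a bounded Gram kernel. It is bounded, and it is positive semidefinite by the Schur product theorem. By Fact \ref{unique}, $\cS(g)$ is its family of nonzero eigenvalues on $L^2(\mu)$, and these are positive.
\end{proof}

\section{Absence of cancellation for generic interactions}\label{sec4}

In this section we prove Theorem \ref{generic}, whose assumptions are in force throughout. For an interaction $g$ let $r_0(g)$ be the largest modulus in $\cS(g)$. Let $r_1(g)$ be the largest modulus of a number $\Lambda$ such that $\Lambda$ and $-\Lambda$ have different multiplicities in $\cS(g)$. An empty maximum is $0$. When $L$ is odd, opposite eigenvalues cancel in \eqref{traceformula}. Therefore, for $\tau\in\{0,1\}$,
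\begin{equation}\label{paritybound}
|Z_L(g)|\le r_\tau(g)^{L-2}\sum_{\Lambda\in\cS(g)}|\Lambda|^2\qquad\text{if }L\equiv\tau\pmod2.
\end{equation}
The main step is to show that there is typically no other cancellation on the exponential scale.

\begin{proposition}\label{nocancel}
For almost every $g\in F$ and for both $\tau\in\{0,1\}$,
\begin{equation}\label{paritylimit}
\lim_{L\to\infty,\ L\equiv\tau\ (2)}|Z_L(g)|^{1/L}=r_\tau(g).
\end{equation}
If $E$ is spanned by strongly reflection positive interactions, then moreover $r_1(g)=r_0(g)$ for almost every $g\in F$.
\end{proposition}

The proof follows two lemmas. We choose a basis of $E$ that consists of reflection positive interactions, or of strongly reflection positive ones in the second case, and use it to identify $E$ with $\C^n$. Both classes are convex cones, so Lemma \ref{realspec} applies at every point of $(0,\infty)^n$.

\subsection{Eigenvalues with a constant ratio}

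We want to carry an identity between two eigenvalues from an arbitrary open set to $(0,\infty)^n$. Since $T(g)$ has infinitely many eigenvalues accumulating at $0$, a given branch might disappear on the way. A plurisubharmonic function allows us to rule this out.

\begin{lemma}\label{ratio}
Let $\Lambda$ be a holomorphic function on a ball $U\subset E$ and let $|\omega|=1$. Suppose that both $\Lambda(g)$ and $\omega\Lambda(g)$ belong to $\cS(g)$ for all $g\in U$. Then $\omega=\pm1$. In the strongly reflection positive case, $\omega=1$.
\end{lemma}

\begin{proof}
The regularized determinant $D(\lambda,g)=\det_2(1-\lambda^{-1}T(g))$ is holomorphic on $(\C\setminus\{0\})\times\C^n$. Its zeros in $\lambda$ are the elements of $\cS(g)$, with their multiplicities \cite[Chapter 9]{Simon}. The analytic set
\[
\{(\lambda,g):D(\lambda,g)=D(\omega\lambda,g)=0\}
\]
has dimension at most $n$ and contains the graph of $\Lambda$. Let $\mathcal V$ be the union of its irreducible components of dimension $n$. It still contains that graph. Define
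\[
\psi(g)=\log\max\{|\lambda|:(\lambda,g)\in\mathcal V\},
\]
with $\psi(g)=-\infty$ if the set is empty.

We claim that $\psi$ is plurisubharmonic on $\C^n$. Fix $g_0$ and $\delta>0$. Choose $\rho\in(0,\delta)$ and a ball $B$ around $g_0$ such that $\cS(g)$ avoids the circle $|\lambda|=\rho$ for all $g\in B$. The set $\mathcal V\cap(\{|\lambda|>\rho\}\times B)$ is empty or is an analytic hypersurface in $\C\times B$ whose projection to $B$ is proper. Such a hypersurface is the zero set of a monic polynomial in $\lambda$ with coefficients holomorphic on $B$ \cite{Chirka}. Let $C(g)$ be the companion matrix of this polynomial. The logarithm of the largest modulus of a root is the decreasing limit of $2^{-k}\log\|C(g)^{2^k}\|$, so it is plurisubharmonic. Hence $\max(\psi,\log\delta)$ is plurisubharmonic near every point. Letting $\delta\downarrow0$ proves the claim, and $\psi\not\equiv-\infty$ because $\psi$ is finite on $U$.

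A subharmonic function on $\C$ which equals $-\infty$ on a half-line is identically $-\infty$. Applying this in one variable at a time, we see that $\psi(g)>-\infty$ for some $g\in(0,\infty)^n$. At that point there is a $\lambda$ with $\lambda,\omega\lambda\in\cS(g)$. By Lemma \ref{realspec}, $\omega$ is real, and it is positive in the strongly reflection positive case.
\end{proof}

\subsection{Small values of oscillating sums}

We use the following sublevel set estimate \cite[Section 2]{CCW}. If $\varphi$ is a smooth real function with $|\varphi^{(s)}|\ge A>0$ on an interval, where $s\ge1$, then $\{|\varphi|\le\delta\}$ has measure at most $C_s(\delta/A)^{1/s}$.

\begin{lemma}\label{small}
Let $\theta_1,\dots,\theta_k$ be real valued, real analytic functions on a ball in $\R^n$, no two of which differ by a constant. Let $n_1,\dots,n_k$ be nonzero integers and put $c_L(x)=\sum_jn_je^{iL\theta_j(x)}$. Then for almost every $x$ we have $|c_L(x)|\ge L^{-2k}$ for all large $L$.
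\end{lemma}

\begin{proof}
For $i\ne j$, the directions $v$ with $\partial_v(\theta_i-\theta_j)\equiv0$ form a proper subspace. Choose $v$ outside all these subspaces. The numbers $\partial_v\theta_j(x)$ are then pairwise distinct outside a null set. By Fubini's theorem it suffices to treat a compact interval $I$ on which $\theta_1',\dots,\theta_k'$ are pairwise distinct.

Uniformly on $I$ and for $0\le s\le k$,
\[
L^{-s}c_L^{(s)}=\sum_j(i\theta_j')^s\,n_je^{iL\theta_j}+O(1/L).
\]
The Vandermonde matrix $((i\theta_j')^s)_{0\le s<k,\,1\le j\le k}$ has a bounded inverse on $I$. So there are $a,C>0$ such that, for large $L$ and everywhere on $I$,
\[
\max_{s<k}L^{-s}|c_L^{(s)}|\ge4a,\qquad\max_{s\le k}L^{-s}|c_L^{(s)}|\le C.
\]
Divide $I$ into $O(L)$ intervals of length at most $a/(CL)$. For each of them there are $s<k$ and $\varphi\in\{\Re c_L,\Im c_L\}$ with $|\varphi^{(s)}|\ge2aL^s$ at the left endpoint. Then $|\varphi^{(s)}|\ge aL^s$ on the whole interval.

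Let $\delta<\min(a,1)$. If $s=0$, the interval has no point with $|c_L|\le\delta$. If $s\ge1$, such points have measure $O(\delta^{1/k}/L)$ by the sublevel set estimate. In total, $\{x\in I:|c_L(x)|\le\delta\}$ has measure $O(\delta^{1/k})$. We take $\delta=L^{-2k}$ and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{nocancel}]
Choose a complex basis of $E$ inside $F$ and let $F_0$ be its real span. By Fubini's theorem it suffices to prove the statement almost everywhere on each translate $\Pi$ of $F_0$. A holomorphic function on a ball which vanishes on a nonempty relatively open subset of $\Pi$ vanishes identically. Hence the zero set of a nonzero holomorphic function on a ball meets $\Pi$ in a null set.

Fix $\tau$. If $r_\tau(g)=0$, then \eqref{paritylimit} follows from \eqref{paritybound}. The other points are covered by countably many sets $\{g\in B:r_\tau(g)>\rho\}$, where $\rho>0$ and $B\subset E$ is a ball on which $\cS(g)$ avoids the circle $|\lambda|=\rho$. We fix one such pair $(B,\rho)$.

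\textbf{Step 1: separating the branches.} For $g\in B$, the elements of $\cS(g)$ of modulus greater than $\rho$ are the roots of a monic polynomial with holomorphic coefficients. This follows from the argument principle applied to $D(\cdot,g)$. Let $k$ be the largest number of distinct roots at a point of $B$. The $k\times k$ Hankel determinant of the power sums of the roots is holomorphic, and it is nonzero exactly where there are $k$ distinct roots. Near such a point the roots are distinct holomorphic functions $\Lambda_1,\dots,\Lambda_k$ with constant multiplicities $m_1,\dots,m_k$. After removing a null subset of $\Pi$ and passing to countably many smaller balls, we may assume that this holds on all of $B$. In the same way we may assume that each $\Lambda_i+\Lambda_j$ vanishes on $B$ either everywhere or nowhere.

\textbf{Step 2: merging opposite branches.} Let $L\equiv\tau\pmod2$. If $\Lambda_j\equiv-\Lambda_i$, we combine the two corresponding terms of \eqref{traceformula} into $(m_i+(-1)^\tau m_j)\Lambda_i^L$, and we drop this term if its coefficient is zero. We obtain an index set $\mathcal I$ and nonzero integers $n_j$ such that
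\begin{equation}\label{merged}
Z_L(g)=\sum_{j\in\mathcal I}n_j\Lambda_j(g)^L+O_g(\rho^L).
\end{equation}
If $r_\tau(g)>\rho$, then $r_\tau(g)=\max_{j\in\mathcal I}|\Lambda_j(g)|$. By Lemma \ref{ratio}, no ratio $\Lambda_i/\Lambda_j$ with distinct $i,j\in\mathcal I$ is a constant of modulus one.

In the strongly reflection positive case, the same lemma shows that there are no opposite branches at all. Then $r_1(g)=r_0(g)$ at every $g\in B$ with $r_0(g)>\rho$. Applied to the covering for $\tau=0$, this proves the last assertion of the proposition.

\textbf{Step 3: the dominant terms.} Each function $|\Lambda_i|^2-|\Lambda_j|^2$ is real analytic on $\Pi\cap B$. We remove the zero sets of those which do not vanish identically there. Every remaining point with $r_\tau>\rho$ lies in a small ball of $\Pi$ on which the set $\mathcal I_*\subset\mathcal I$ of indices of largest modulus is constant. On this ball we write $\Lambda_j=r_\tau e^{i\theta_j}$ for $j\in\mathcal I_*$, with $\theta_j$ real analytic. If some $\theta_i-\theta_j$ with $i\ne j$ were constant, then $\Lambda_i/\Lambda_j$ would be a constant of modulus one on an open subset of $\Pi$, and hence on $B$. This was excluded in Step 2. By Lemma \ref{small}, for almost every $g$ in the ball,
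\[
\Big|\sum_{j\in\mathcal I_*}n_j\Lambda_j(g)^L\Big|\ge L^{-2k}r_\tau(g)^L\qquad\text{for all large }L.
\]
The other terms of \eqref{merged} are exponentially smaller. Together with \eqref{paritybound}, this proves \eqref{paritylimit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal B=(\mathbb Q+i\mathbb Q)\setminus\{0\}$. For $\beta\in\mathcal B$, the space $\beta F$ satisfies the same assumption as $F$. So for almost every $h\in F$, the conclusions of Proposition \ref{nocancel} hold at $g=\beta h$ for all $\beta\in\mathcal B$. Fix such an $h$, a parity $\tau$ and $\beta\in\mathcal B$. Recall that $s_L(\beta)=\max_{z\in K_L}\Re(\beta z)$, and put
\[
s^{(\tau)}(\beta)=\sup_{m\ge1}\frac{\log r_\tau(m\beta h)-\log q}m,
\]
where $m$ runs over the integers. From $|Z_L(m\beta h)|\le q^Le^{mLs_L(\beta)}$ and \eqref{paritylimit} we get
\[
\liminf_{L\equiv\tau\ (2)}s_L(\beta)\ge s^{(\tau)}(\beta).
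\]
Conversely, fix $L\equiv\tau\pmod2$. By \eqref{paritybound} and \eqref{HS},
\[
|\tr e^{m\beta H_L}|\le r_\tau(m\beta h)^{L-2}q^2e^{2m|\beta|J}\le q^L\exp\big(m(L-2)s^{(\tau)}(\beta)+2m|\beta|J\big).
\]
We take $m$-th roots and apply Lemma \ref{powersum} to the eigenvalues of $e^{\beta H_L}$. This gives
\[
Ls_L(\beta)\le(L-2)s^{(\tau)}(\beta)+2|\beta|J.
\]
Thus $s^{(\tau)}(\beta)$ is finite and is the limit of $s_L(\beta)$ along $L\equiv\tau\pmod 2$. The functions $s_L$ are $J$-Lipschitz and $\mathcal B$ is dense, so $K_L$ converges along each parity class.

The even numbers form an admissible set, so the even limit is $K$. The odd limit is contained in $K$ by \eqref{outer}. In the strongly reflection positive case $r_1=r_0$ at all the points $m\beta h$. Then $s^{(1)}=s^{(0)}$, and the two limits agree.
\end{proof}

\section{Interactions built from tilings}\label{sec5}

In this section we prove Theorem \ref{examples}. Let $\mathcal C$ be a finite set of colors. A \emph{tile} is a quadruple $(\mathsf s,\mathsf e,\mathsf w,\mathsf n)\in\mathcal C^4$, listing the colors of the south, east, west and north sides of a unit square. Let $W:\mathcal C^4\to[0,\infty)$ be a weight function. A \emph{tiling} is a coloring of the edges of $\Z^2$ in which every face has positive weight. It is \emph{periodic} if it is invariant under two linearly independent translations.

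We take spins with basis $\{\rightarrow,\uparrow\}\times\mathcal C$ and define
\[
h_W=\sum_{\mathsf s,\mathsf e,\mathsf w,\mathsf n}W(\mathsf s,\mathsf e,\mathsf w,\mathsf n)\,
\big|(\uparrow,\mathsf w),(\rightarrow,\mathsf n)\big\rangle\big\langle(\rightarrow,\mathsf s),(\uparrow,\mathsf e)\big|.
\]
A basis vector of the ring describes one period of an up-right lattice path with colored edges. A term of $H_L$ replaces the south and east sides of a face by its west and north sides. We call this move a \emph{flip} of the face. It shifts one vertex of the path by $(-1,1)$.

\begin{proposition}\label{tilings}
Let $h=h_W$.
\begin{enumerate}
\item If $H_L$ is not nilpotent, there is a periodic tiling with a period $(a,b)$ such that $a+b=L$.
\item Suppose that there is a tiling invariant under $(p\Z)^2$, and let $\bar W$ be the geometric mean of the weights of its faces. Then for every multiple $L$ of $2p$, the matrix $H_L$ has a real eigenvalue which is at least $\bar WL/(2e)$. Consequently $\max\Re K\ge\bar W/(2e)$.
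\end{enumerate}
\end{proposition}

\begin{proof}
(1) The entries of $H_L$ are nonnegative. If it is not nilpotent, some basis vector returns to itself after $k\ge1$ flips of positive weight. Let this vector have $a$ steps $\rightarrow$ and $b$ steps $\uparrow$. Draw it as an infinite colored path invariant under $(a,b)$, and perform each flip simultaneously at all its translates by multiples of $(a,b)$.

The path has one vertex on each line $x+y=c$, and a flip moves a vertex along its line. After the $k$ flips the steps and colors are the original ones, so the path has been translated by $m(-1,1)$, where $mL=k$. Now repeat the sequence of flips forwards and backwards in time. Each vertex runs through all the lattice points of its line in order, so every face of $\Z^2$ is flipped exactly once. An edge enters the path as the west or north side of one face. It keeps its color until it leaves the path as the east or south side of the adjacent face. This defines a tiling, which is invariant under the independent vectors $(a,b)$ and $m(-1,1)$.

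(2) Start from the path $\rightarrow\uparrow\rightarrow\uparrow\cdots$, colored according to the tiling. It is invariant under $(L/2,L/2)\in(p\Z)^2$, so it defines a basis vector of the ring. Its $L/2$ corners $\rightarrow\uparrow$ can be flipped in any of $(L/2)!$ orders, each time using the tile prescribed by the tiling. The result is again an alternating path colored by the tiling.

After $2p$ such rounds the path has moved by $p(-1,1)$, and the basis vector has returned to itself. The $pL$ flipped faces form a fundamental domain for the lattice generated by $(L/2,L/2)$ and $(-p,p)$. This lattice is contained in $(p\Z)^2$, so the product of their weights is $\bar W^{pL}$. Hence a diagonal entry of $H_L^{pL}$ is at least
\[
\big((L/2)!\big)^{2p}\,\bar W^{pL}\ge\Big(\frac{\bar WL}{2e}\Big)^{pL}.
\]
The spectral radius of a nonnegative matrix is an eigenvalue and is at least each diagonal entry. This proves the first claim. The second follows from Theorem \ref{main}, since the multiples of $2p$ form an admissible set.
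\end{proof}

With one color and $W=1$, this is the example $\sigma^+\otimes\sigma^-$ of the introduction. Note that $1/(2e)>1/6$.

\begin{proof}[Proof of Theorem \ref{examples}]
(1) Let $\mathcal C=\Z/p\Z$. Give weight $1$ to the $p$ tiles with $\mathsf s=\mathsf w=c$ and $\mathsf e=\mathsf n=c+1$, and weight $0$ to all others. In a tiling, the label $c$ increases by one from each face to its east neighbor and to its north neighbor. So periodic tilings exist, and every period $(a,b)$ satisfies $p\mid a+b$. By Proposition \ref{tilings}, $H_L$ is nilpotent if $p\nmid L$, and $\max\Re K\ge1/(2e)$.

(2) Let $W$ be the indicator function of a finite set of tiles. Then $h_W$ has entries in $\{0,1\}$. By Proposition \ref{tilings}, $\max\Re K>1/6$ if the set admits a periodic tiling, and $K=\{0\}$ if it does not. An algorithm as in the statement would therefore decide whether a given finite set of tiles admits a periodic tiling. Gurevich and Koryakov \cite{GK} proved that this problem is undecidable.

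(3) Berger \cite{Berger} constructed a finite set of tiles which admits a tiling of the plane but no periodic one. Let $W$ be its indicator function and $h=h_W$. Let $h'$ be the interaction for the constant weight $1$ on $\mathcal C^4$. Then $K(h)=\{0\}$ and $h+\epsilon h'=h_{W+\epsilon}$.

Take an $n\times n$ square from a tiling for $W$. Overwrite the colors on its top and right sides by those on its bottom and left sides, and extend periodically. We obtain a periodic tiling for $W+\epsilon$. All its faces have weight at least $\epsilon$, and all but at most $2n$ faces in each square have weight at least $1$. So $\bar W\ge\min(\epsilon,1)^{2/n}$. Letting $n\to\infty$ in Proposition \ref{tilings}(2) gives $\max\Re K(h+\epsilon h')\ge1/(2e)$.
\end{proof}

\end{document}
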